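\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\he}{\hat\epsilon}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}

\title{\bf $Q$-operators at arbitrary spin in the six-vertex model\\ and its higher rank generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute a complete set of $Q$-operators for the twisted inhomogeneous
$U_q(\widehat{sl(n+1)})$ chain whose sites carry symmetric tensor representations
with arbitrary complex weights. All $n+1$ solutions of the Baxter equation are
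given by one explicit trace formula.

For the six-vertex model ($n=1$) each of the two $Q$-operators is a product of two
integral operators with factorized kernels. This settles two problems left open by
Mangazeev: the construction of the second $Q$-operator at complex spin and the
extension to inhomogeneous chains. The formulas restrict to finite-dimensional
representations without singularities.
\end{abstract}

\section{Introduction}

Baxter's $Q$-operator \cite{Bax72} is usually obtained in one of two ways. It can be
written as a trace over a $q$-oscillator representation \cite{BLZ}, or as an operator
with a factorized kernel \cite{BS90,PG92}. In \cite{Man14b} Mangazeev connected the two
methods for the homogeneous XXZ chain with complex spin. He constructed an integral
operator $\mathbf Q_f(\lambda)$ and showed that the oscillator operator of \cite{Man14a}
equals
\begin{equation}
\bA_+(\lambda)=\bA_0\,\mathbf Q_f(\lambda) \label{old}
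\end{equation}
with an explicit constant matrix $\bA_0$.

Two problems were left open there. The second operator $\bA_-(\lambda)$ is not polynomial
at complex spin, and neither its trace nor an integral form of it was found. For
inhomogeneous chains, calculations on small lattices suggested that \eqref{old} holds with
essentially the same $\bA_0$, but no proof was given.

The closest other results in rank one come from Derkachov's factorization of the
$R$-matrix \cite{Der05}. Its two factors produce two Baxter operators, and their kernels
for the homogeneous XXX chain are given in \cite{DM06}. The XXX form of \eqref{old} is
due to \cite{CDKK12}. For the XXZ chain the two operators were introduced in \cite{DKK},
where only one of them was evaluated on polynomials. In \cite{CDKK13} the other was
related to it by an intertwiner which changes the spin.

At higher rank the rational case is well developed. Generic representations are treated
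in \cite{DM11}, matrix elements for non-compact oscillator representations are computed in
\cite{FMM}, and \cite{Tsu26} is a recent treatment of the vector representation. In the
trigonometric case oscillator $L$-operators are known for the vector representation in
the quantum space \cite{BHK,Tsu12}. Frenkel and Hernandez proved polynomiality for all
finite-dimensional quantum spaces \cite{FH}. We are not aware of explicit trigonometric
$Q$-operators of higher rank at complex weights.

Here we solve both problems of \cite{Man14b} as the case $n=1$ of a result valid in every
rank. The weights and the inhomogeneities are arbitrary and may vary from site to site.
Theorem~\ref{th1} gives all $n+1$ solutions of the Baxter equation.
Theorem~\ref{th2} factorizes the non-polynomial solution and a solution of the adjoint
equation in terms of the same two matrices $X$ and $Y$. For the six-vertex model
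Theorem~\ref{th3} then gives, up to scalar factors and a shift of $z=\lambda^{-2}$,
\[
\bA_+\sim Y(0)X(z),\qquad \bA_-\sim Y(z)X(0),\qquad Y(0)\sim X(0)^{-1}.
\]

We borrow two ideas. Our local operator is a continuation of the factorized $R$-matrix of
Bosnjak and Mangazeev \cite{BM}, whose factors are the multispecies $q$-Hahn weights of
\cite{KMMO}. The passage from a first order linear system to the Baxter equation by
Cramer's rule is due to Chervov, Talalaev and Falqui \cite{CT,CF}. The identities we need
are proved below. The only fact about the model that we quote is the commutativity of its
fused transfer matrices.

Section 2 describes the model and defines the $Q$-operators. In Section 3 we factorize the
$L$-operator in a polynomial representation. The trace formula is proved in Section 4, and
Section 5 contains its factorization and the Wronskian relation. Section 6 treats the
six-vertex model and its integral operators. The Conclusion lists the cases which remain
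open.

\section{The model at arbitrary spin and rank}

Let $p=q^2$ with $0<|p|<1$. All Pochhammer symbols $(x)_m=\prod_{r=0}^{m-1}(1-xp^r)$ and
binomial coefficients have base $p$. We call $0,1,\dots,n$ colours and denote the
corresponding unit vectors by $\epsilon_d$.

For $I\in\C$ let $V_I$ have the basis $v_{\bm i}$, where
\[
\bm i=(i_0,\dots,i_n),\qquad i_1,\dots,i_n\in\Z_+=\{0,1,\dots\},\qquad i_0+\dots+i_n=I .
\]
We write $i_{>d}=i_{d+1}+\dots+i_n$ and $i_{\ge d}=i_d+i_{>d}$. The $L$-operator is
\begin{equation}
L_{ed}(y)\,v_{\bm i}=p^{\,i_{>d}}\,v_{\bm i+\epsilon_e-\epsilon_d}\times
\begin{cases}p^{i_d}-1,&d<e,\\ p^{i_d}-y,&d=e,\\ y\,(p^{i_d}-1),&d>e.\end{cases}
\label{L}
\end{equation}
Up to normalization this is the $U_q(\widehat{sl(n+1)})$ $L$-operator in the stochastic
gauge \cite{KMMO,BW}. For $I\in\Z_+$ the vectors with $i_0\ge0$ span an invariant
subspace, the $I$-th symmetric power. We call $I$ \emph{generic} if $p^I\notin p^{\Z}$.

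Take weights $I_k\in\C$, inhomogeneities $b_k\ne0$ $(k=1,\dots,M)$ and twists
$\kappa_0,\dots,\kappa_n\neq0$. Put $a_k=b_kp^{-I_k}$. On
$W=V_{I_1}\otimes\dots\otimes V_{I_M}$ define
\[
T(z)=L_1(b_1z)\cdots L_M(b_Mz),\qquad \mathcal M_{ed}=T_{ed}(z)\,\kappa_d\,\mathcal D,
\]
where $\mathcal D$ is the shift $z\to pz$. With the column determinant
$\cdet A=\sum_\pi\operatorname{sgn}\pi\,A_{\pi(0)0}\cdots A_{\pi(n)n}$ we write
\begin{equation}
\cdet(1-\mathcal M)=\sum_{r=0}^{n+1}(-1)^r\,\bT_r(z)\,\mathcal D^r . \label{cdet}
\end{equation}
Here $\bT_0=1$, $\bT_1(z)=\sum_d\kappa_dT_{dd}(z)$, and $\bT_r(z)$ is the transfer matrix
with the $r$-th exterior power as auxiliary space. By the Yang--Baxter equation and fusion
\cite{KRS,KMMO,BW} we have $[\bT_r(z),\bT_s(w)]=0$.

The $\bT_r$ preserve the finite-dimensional sectors $W_{\bm l}$ defined by
$\bm i_1+\dots+\bm i_M=\bm l$. Since $T(0)$ is triangular, at $z=0$ the operator
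\eqref{cdet} acts on $W_{\bm l}$ as
\[
\prod_{c=0}^n(1-\omega_c\mathcal D),\qquad \omega_c=\kappa_c\,p^{\,l_{\ge c}} .
\]
The $Q$-operators on $W_{\bm l}$ are the power series $\mathbf Q_0,\dots,\mathbf Q_n$ which
solve the Baxter equation
\begin{equation}
\sum_{r=0}^{n+1}(-\omega_c)^{-r}\,\bT_r(z)\,\mathbf Q_c(p^rz)=0,\qquad \mathbf Q_c(0)=1 .
\label{TQ}
\end{equation}

In \eqref{TQ} the coefficient of $z^m$ in $\mathbf Q_c$ appears multiplied by
$\prod_d(1-p^m\omega_d/\omega_c)$. It is expressed through a bounded number of preceding
coefficients, with factors of order $|p|^m$. Therefore $\mathbf Q_c$ exists if no ratio
$\omega_d/\omega_c$ belongs to $\{p^{-1},p^{-2},\dots\}$. It is entire in $z$, holomorphic
in such twists, and its Taylor coefficients are rational in the twists. Every power series
solution of the difference equation in \eqref{TQ} equals $\mathbf Q_c(z)$ times its value
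at $z=0$. The operators $\omega_c^{-r}\bT_r$ are polynomial in the ratios
$\kappa_d/\kappa_c$, so this uniqueness also holds for formal series in these ratios.

The adjoint equation
\begin{equation}
\sum_{r=0}^{n+1}(-\omega_0)^{-r}\,\overline{\mathbf Q}(p^{-r}w)\,\bT_r(p^{-r}w)=0,\qquad
\overline{\mathbf Q}(0)=1, \label{TQbar}
\end{equation}
determines a power series $\overline{\mathbf Q}(w)$ in the same way. We call the twist
\emph{non-resonant} if $\omega_d/\omega_c\notin p^{\Z}$ for all $c\ne d$; then all these
series exist. Their coefficients are polynomials in the coefficients of the $\bT_r$, so
they all commute. The problem is to compute them.

\section{Polynomial representation and local relations}

In this section we work at one site with generic $I$, and we fix a colour $c$. Let $\prec$
be the order $c\prec c+1\prec\dots\prec n\prec0\prec\dots\prec c-1$. The multi-indices
$\bm m,\bm B,\bm C\in\Z_+^n$ have components labelled by $d\ne c$, and $|\bm m|$ is the sum
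of the components. A hat removes the $c$-th component of a vector; in particular $\he_c=0$.
Put
\[
\sigma_d(\bm i)=i_{>d}-i_{\ge c},\qquad
\nu(\bm i)=\begin{cases}(p^{-I})_{I-i_0},&c=0,\\ 1/(p^{-i_c})_{i_c},&c\ge1.\end{cases}
\]
The difference $\sigma_d(\bm i)-\sum_{e\succ d}i_e$ does not depend on $\bm i$. Lowering
$i_c$ by one multiplies $\nu$ by $1-p^{-i_c}$.

With $\mu=|\bm m|$ we introduce the two weights
\begin{align}
f(\bm m,\bm i;y)&=\nu(\bm i)\,(y)_\mu\,(yp^{\mu-i_c})_\infty
\prod_{d\ne c}p^{m_d\sigma_d(\bm i)}\frac{(p^{i_d+1})_{m_d}}{(p)_{m_d}},\label{f}\\
g(\bm m,\bm j;y)&=\frac1{\nu(\bm j)}\,\frac{(yp^{1-\mu})_\mu}{(yp^{-\mu-j_c})_\infty}
\prod_{d\ne c}p^{m_d(\sigma_d(\bm j)+j_d)}\frac{(p^{-j_d})_{m_d}}{(p)_{m_d}}.\label{g}
\end{align}
We identify $v_{\bm i}$ with the monomial $x^{\hat{\bm i}}=\prod_{d\ne c}x_d^{i_d}$. Let
$\widetilde V$ be the span of all products $x^{\bm B}v_{\bm i}$; for $c=0$ it is $V_I$.
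Take commuting variables $\xi_d$, set $x_c=\xi_c=1$, and define
\[
F(y)\,x^{\bm r}=\sum_{\hat{\bm i}+\bm m=\bm r}f(\bm m,\bm i;y)\,\xi^{\bm m}v_{\bm i},\qquad
G(y)\,v_{\bm j}=\sum_{\bm m}g(\bm m,\bm j;y)\,\xi^{\bm m}x^{\hat{\bm j}-\bm m}.
\]
In the first sum $\bm i$ runs over the basis labels of $V_I$. The weight $g$ vanishes if
$m_d>j_d$ for some $d\ne0,c$. Thus $F$ maps $\widetilde V$ to $V_I[[\xi]]$ and $G$ maps
$V_I$ to $V_I[[\xi]]$. Both are extended linearly in $\xi$.

Finally, let $Nv_{\bm i}=i_{\ge c}v_{\bm i}$, and let $\chi_d=1$ for $d\ge c$ and
$\chi_d=0$ otherwise. Put
\begin{equation}
\widetilde L_{ed}(y)=y^{\chi_e-\chi_d}L_{ed}(y)\,p^{-N},\qquad
\eta_e(y)=\sum_d\xi_d\widetilde L_{ed}(y). \label{Lt}
\end{equation}
The operator $\widetilde L$ is given by \eqref{L} with $p^{i_{>d}}$ replaced by
$p^{\sigma_d(\bm i)}$ and with the three cases read in the order $\prec$.

\begin{lemma}\label{lem1}
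For every colour $e$,
\begin{align}
\eta_e(y)\,F(py)&=F(y)\,x_e\qquad\text{on }\widetilde V,\label{A}\\
F(y)\,G(y)&=1\qquad\qquad\ \ \text{on }V_I.\label{B}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{A} to $x^{\bm r}$ and take the coefficient of $\xi^{\bm m}v_{\bm i}$. Both sides
vanish unless $\hat{\bm i}+\bm m=\bm r+\he_e$, and then the right side is
$f(\bm m,\bm i;y)$. The $d$-th term on the left is $f(\bm m-\he_d,\bm i';py)$ times the
weight of $\widetilde L_{ed}(y)$ on $v_{\bm i'}$, where
$\bm i'=\bm i-\epsilon_e+\epsilon_d$. Let $\tau_d$ be its ratio to the right side at generic
$y$. We must show that $\sum_d\tau_d=1$. Write $\mu_d=\sum_{c\prec d'\prec d}m_{d'}$.

For $e\ne c$ put $\alpha=p^{m_e}$ and $\beta=p^{i_e}$. Then $\alpha\beta\ne1$, and
\eqref{f} gives
\[
(1-y)(1-\alpha\beta)\,\tau_d=
\begin{cases}
(1-\beta)\,p^{-\mu_e}(1-yp^\mu),&d=c,\\
(1-\beta)\,p^{\mu_d-\mu_e}(p^{m_d}-1),&c\prec d\prec e,\\
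(1-\alpha)(\beta-y),&d=e,\\
y(1-\beta)\,p^{\mu_d-\mu_e}(p^{m_d}-1),&e\prec d .
\end{cases}
\]
The sums over $d$ telescope, and the total is
\[
(1-\beta)(1-y\alpha)+(1-\alpha)(\beta-y)=(1-y)(1-\alpha\beta).
\]
For $e=c$ put $\alpha=p^\mu$ and $\beta=p^{-i_c}$. Then
\[
(1-y)(1-y\alpha\beta)\,\tau_d=
\begin{cases}
(1-y\alpha)(1-y\beta),&d=c,\\
y(1-\beta)\,p^{\mu_d}(p^{m_d}-1),&d\ne c .
\end{cases}
\]
The total is $(1-y\alpha)(1-y\beta)+y(1-\beta)(\alpha-1)=(1-y)(1-y\alpha\beta)$.
A term is absent from the left side of \eqref{A} if $d\neq c$ and $m_d=0$, or if $\bm i'$ is
not a basis label, which forces $\beta=1$. The displayed expressions vanish in these cases.
This proves \eqref{A}.

The coefficient of $\xi^{\bm C}v_{\bm i}$ in $F(y)G(y)v_{\bm j}$, where
$\hat{\bm i}=\hat{\bm j}-\bm C$, is
\[
\sum_{\bm m\le\bm C}f(\bm C-\bm m,\bm i;y)\,g(\bm m,\bm j;y).
\]
It equals $1$ for $\bm C=0$. Let $\gamma=|\bm C|\ge1$ and
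$C_{\succ d}=\sum_{e\succ d}C_e$. Since $i_c=j_c+\gamma$, the infinite products cancel.
Moreover $\sigma_d(\bm j)-\sigma_d(\bm i)=C_{\succ d}$ and
\begin{gather*}
(y)_{\gamma-\mu}(yp^{1-\mu})_\mu=(1-y)(yp^{1-\mu})_{\gamma-1},\\
(p^{i_d+1})_{C_d-m_d}\,p^{m_dj_d}(p^{-j_d})_{m_d}
=(-1)^{m_d}p^{\binom{m_d}2}(p^{i_d+1})_{C_d}.
\end{gather*}
Up to a factor independent of $\bm m$, the summand is therefore
\[
(yp^{1-\mu})_{\gamma-1}\prod_{d\ne c}(-1)^{m_d}p^{\binom{m_d}2+m_dC_{\succ d}}\qb{C_d}{m_d}.
\]
The first factor is a linear combination of the powers $u^\mu$ with
$u=1,p^{-1},\dots,p^{1-\gamma}$. If it is replaced by $u^\mu$, the $q$-binomial theorem
gives the sum $\prod_{d\ne c}(up^{C_{\succ d}})_{C_d}=(u)_\gamma$, which vanishes for these
$u$. This proves \eqref{B}.
\end{proof}

For $c=0$ and generic $y$ the constant term of $F(y)$ in $\xi$ is an invertible diagonal
operator. Hence $G(y)=F(y)^{-1}$, and
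\begin{equation}
\eta_e(y)=F(y)\,x_e\,G(py),\qquad G(y)\,\eta_e(y)=x_e\,G(py)\qquad(c=0). \label{conj}
\end{equation}
In particular $\eta_e(y)\eta_{e'}(py)$ is symmetric in $e$ and $e'$. For $c=0$ we have
$\widetilde L=p^{-I}L$. By homogeneity in $\xi$ and continuity in $I$, the expression
$\sum_{d,d'}L_{ed}(y)L_{e'd'}(py)\xi_d\xi_{d'}$ is symmetric in $e,e'$ for all $\xi$ and $I$.
This property passes from $L$ to $T$ by induction on $M$, because the corresponding
expression for the remaining sites is symmetric and can be substituted for $\xi_d\xi_{d'}$.
Thus the operators $\sum_d\mathcal M_{ed}\xi_d$ commute with each other. A matrix with this
property is called a Manin matrix.

\begin{lemma}[cf.\ \cite{CT,CF}]\label{lem2}
Let $\mathcal M$ be a Manin matrix. If $\Psi_e=\sum_d\mathcal M_{ed}\Psi_d$ for all $e$, then
$\cdet(1-\mathcal M)\Psi_c=0$ for all $c$. If $\Psi_e=\sum_d\Psi_d\mathcal M_{ed}$ in a right
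module, then $\Psi_c\cdet(1-\mathcal M)=0$.
\end{lemma}

\begin{proof}
Take Grassmann variables $\vartheta_e$ and put
$\psi_d=\sum_e\vartheta_e(1-\mathcal M)_{ed}$. The Manin property gives
$(\sum_d\psi_d\xi_d)^2=0$, so the $\psi_d$ anticommute and have zero squares. Also
$\psi_0\cdots\psi_n=\vartheta_0\cdots\vartheta_n\cdet(1-\mathcal M)$. Now multiply
$\sum_d\psi_d\Psi_d=0$ on the left, or $\sum_d\Psi_d\psi_d=0$ on the right, by
$\prod_{d\ne c}\psi_d$.
\end{proof}

\section{$TQ$-relation and the trace formula}

We keep the colour $c$ fixed. Let $R(\bm B,\bm C;y,y')$ be the coefficient of $\xi^{\bm C}$
in $F(y)x^{\bm B}G(y')$. Explicitly,
\begin{equation}
R(\bm B,\bm C;y,y')\,v_{\bm j}=\sum_{\bm m\le\bm C}f(\bm C-\bm m,\bm i;y)\,
g(\bm m,\bm j;y')\;v_{\bm i},\qquad \hat{\bm i}=\hat{\bm j}+\bm B-\bm C. \label{R}
\end{equation}
The result is zero if $\bm i$ is not a basis label, and we set $R=0$ if $\bm C$ has a negative
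component. We regard $\bm B$ and $\bm C$ as states of $n$ oscillators and form the monodromy
and its trace,
\begin{align}
\mathcal R(\bm B_0,\bm B_M;z,w)&=\sum_{\bm B_1,\dots,\bm B_{M-1}}\ \bigotimes_{k=1}^M
R_k(\bm B_{k-1},\bm B_k;b_kz,b_kw),\nonumber\\
Z_c(z,w)&=\sum_{\bm B\in\Z_+^n}\ \prod_{d\ne c}(\kappa_d/\kappa_c)^{B_d}\;
\mathcal R(\bm B,\bm B;z,w).\label{Z}
\end{align}
At most one term of the first sum contributes to a given matrix element, and $\mathcal R$ maps
each sector into a single sector. Put
\[
\Delta_c=\prod_{d\ne c}(1-\omega_d/\omega_c),\qquad U=\prod_kb_k^{N_k}.
\]

\begin{theorem}\label{th1}
Let the weights $I_k$ be generic and the $b_k\neq 0$ arbitrary. For every $c=0,\dots,n$ and
in every sector,
\begin{equation}
\mathbf Q_c(z)=\Delta_c\,U^{-1}Z_c(z,0)\,U. \label{main}
\end{equation}
The series converges for all $z$ if $|\omega_d|<|\omega_c|$ for $d\ne c$, and gives
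$\mathbf Q_c$ for other twists by analytic continuation. For $c\ge1$ the quotient
$\mathbf Q_c(z)/\prod_k(b_kz)_\infty$ is a polynomial of degree at most $l_c$.

For non-generic weights \eqref{main} holds as a limit. It holds as it stands if $c\ge1$.
It also holds as it stands for $c=0$ if each site with $p^{I_k}\in p^{\Z_+}$ is restricted
to its finite-dimensional subspace. If all sites are finite-dimensional, the polynomiality
statement includes $c=0$.
\end{theorem}

\begin{proof}
Rescale the twists so that $\kappa_c=1$, and treat the other $\kappa_d$ as formal variables.
Multiplying \eqref{A} on the right by $x^{\bm B}G(y')$ we get
\[
R(\bm B+\he_e,\bm C;y,y')=\sum_d\widetilde L_{ed}(y)\,R(\bm B,\bm C-\he_d;py,y').
\]
Apply this at the first site, shift $\bm B_1$ by $\he_d$, apply it at the second site, and
so on. With $\widetilde T(z)=\widetilde L_1(b_1z)\cdots\widetilde L_M(b_Mz)$ the result is
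\begin{equation}
\mathcal R(\bm B+\he_e,\bm C;z,w)=\sum_d\widetilde T_{ed}(z)\,
\mathcal R(\bm B,\bm C-\he_d;pz,w). \label{glob}
\end{equation}
Define
\[
\Psi_e(z,w)=\sum_{\bm B}\kappa^{\bm B}\,\mathcal R(\bm B+\he_e,\bm B;z,w),
\]
so that $\Psi_c=Z_c$. Setting $\bm C=\bm B$ in \eqref{glob} and summing, we obtain the linear
system
\[
\Psi_e(z,w)=\sum_d\widetilde T_{ed}(z)\,\kappa_d\,\Psi_d(pz,w).
\]

The operator $L_{ed}$ raises $N$ by $\chi_e-\chi_d$. With $\mathcal N=\sum_kN_k$ it follows
from \eqref{Lt} that
\[
\widetilde T_{ed}(z)\,\kappa_d\,\mathcal D
=Uz^{\mathcal N}\,\mathcal M_{ed}\,z^{-\mathcal N}U^{-1}.
\]
So this is again a Manin matrix, and the operator \eqref{cdet} for it is
\[
U\sum_r(-1)^r\,\bT_r(z)\,p^{-r\mathcal N}\mathcal D^r\,U^{-1}.
\]
On $W_{\bm l}$ we have $p^{\mathcal N}=\omega_c$. By Lemma~\ref{lem2}, $U^{-1}Z_c(z,w)U$ solves
the difference equation in \eqref{TQ}. Hence
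\begin{equation}
U^{-1}Z_c(z,w)\,U=\mathbf Q_c(z)\;U^{-1}Z_c(0,w)\,U. \label{half}
\end{equation}

Next we compute $Z_c(0,0)$. By \eqref{B}, $\mathcal R(0,\bm C;0,0)=\delta_{\bm C,0}$. Then
\eqref{glob} shows that $\mathcal R(\bm B,\bm B;0,0)$ is the coefficient of $\xi^{\bm B}$ in
\[
\prod_{e\ne c}\Big(\sum_d\widetilde T_{ed}(0)\,\xi_d\Big)^{B_e}.
\]
Since $\widetilde T_{ed}(0)=0$ for $d\succ e$, only the diagonal entries
$\widetilde T_{ee}(0)=p^{\,l_{\ge e}-l_{\ge c}}$ contribute. Therefore
\[
Z_c(0,0)=\sum_{\bm B}\prod_{e\ne c}(\omega_e/\omega_c)^{B_e}=\Delta_c^{-1},
\]
and \eqref{main} holds for formal series. By Section 2, $\mathbf Q_c(z)/\Delta_c$ is
holomorphic for $z\in\C$ and $|\omega_d/\omega_c|<1$. Its Taylor series in the twists
therefore converges there.

If $i_c\in\Z_+$, the dependence of \eqref{f} on $y$ is
\[
(y)_\mu(yp^{\mu-i_c})_\infty=(y)_\infty\,(yp^{\mu-i_c})_{i_c}.
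\]
So each term of $Z_c(z,0)$ is $\prod_k(b_kz)_\infty$ times a polynomial of degree at most
$l_c$. This proves polynomiality for small twists, and by rationality for all twists.

Finally, $\mathbf Q_c$ is continuous in the weights. The only possible singularity of
$R(\bm B,\bm C;y,0)$ in $I$ is the factor $1/\nu(\bm j)$ for $c=0$. It is finite at
$I\in\Z_+$ when $j_0\ge0$, while $\nu(\bm i)=0$ when $i_0<0$. This gives the remaining
statements.
\end{proof}

We imposed no condition on the ratios of the $b_k$, and the coefficients of $\mathbf Q_c$ are
polynomials in those of the $\bT_r$. Hence \eqref{main} also descends to every subquotient of
the chain, for example to the representations obtained by fusion.

\section{Connection between the $Q$-operators}

Now take $c=0$, $\kappa_0=1$ and generic weights. Then $U$ is a scalar. We define two matrices
in $W_{\bm l}$, with the lower index labelling rows:
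\begin{align}
X(w)_{\bm r}^{\bm j}&=\sum_{\bm m_1,\dots,\bm m_M}\kappa^{\bm m_M}
\prod_{k=1}^Mg_k(\bm m_k,\bm j_k;b_kw),&
\bm m_{k-1}+\hat{\bm j}_k&=\bm m_k+\hat{\bm r}_k,\label{X}\\
Y(z)_{\bm i}^{\bm r}&=\sum_{\bm m_1,\dots,\bm m_M}\kappa^{\bm m_M}
\prod_{k=1}^Mf_k(\bm m_k,\bm i_k;b_kz),&
\bm m_{k-1}+\hat{\bm r}_k&=\bm m_k+\hat{\bm i}_k.\label{Y}
\end{align}
The sums are subject to the constraints on the right, with $\bm m_0=\bm m_M$, so only $\bm m_M$
is free. The sum \eqref{X} is finite, and $\prod_k(a_kw)_\infty X(w)$ is a polynomial in $w$
of degree at most $l_{\ge1}$. The weight \eqref{f} is bounded by a constant times
$\prod_d|p^{m_d\sigma_d}|$, so \eqref{Y} converges if $|\omega_d/\omega_0|<|p|^{l_d}$ for all
$d\geq1$. For other twists $Y$ is defined by analytic continuation.

\begin{theorem}\label{th2}
For non-resonant twists,
\begin{equation}
\Delta_0\,Y(z)\,X(w)=\mathbf Q_0(z)\,\overline{\mathbf Q}(w). \label{YX}
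\end{equation}
In particular,
\begin{equation}
X(0)^{-1}=\Delta_0Y(0),\qquad \mathbf Q_0(z)=\Delta_0Y(z)X(0),\qquad
\overline{\mathbf Q}(w)=\Delta_0Y(0)X(w). \label{three}
\end{equation}
The matrices $X(0)$ and $Y(0)$ do not depend on the inhomogeneities.
\end{theorem}

\begin{proof}
Insert \eqref{R} into \eqref{Z} and write $\bm B_k=\bm m_k+\bm m_k'$, where $\bm m_k$ is the
argument of $g_k$ and $\bm m'_k$ is that of $f_k$. Put
$\hat{\bm r}_k=\hat{\bm j}_k-\bm m_k+\bm m_{k-1}$. It is non-negative because
$\bm m_k\le\hat{\bm j}_k$. The conservation law in \eqref{R} becomes
$\bm m'_{k-1}+\hat{\bm r}_k=\bm m'_k+\hat{\bm i}_k$. The two summations separate, and
$Z_0(z,w)=Y(z)X(w)$.

The second relation in \eqref{conj} gives
\[
R(\bm B+\he_e,\bm C;y,py')=\sum_dR(\bm B,\bm C-\he_d;y,y')\,\widetilde L_{ed}(y').
\]
Exactly as in Section 4 this implies
\[
\Psi_e(z,pw)=\sum_d\Psi_d(z,w)\,\widetilde T_{ed}(w)\,\kappa_d .
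\]
Let $A(w)\mathcal D^r$ act from the right by sending $\Psi(w)$ to $\Psi(p^{-r}w)A(p^{-r}w)$. The
second part of Lemma~\ref{lem2} shows that $Z_0(z,w)$ solves the difference equation in
\eqref{TQbar}. Hence $Z_0(z,w)=Z_0(z,0)\overline{\mathbf Q}(w)$. Together with \eqref{main}
this proves \eqref{YX} for formal series in the twists. The Taylor coefficients of its right
side in $z,w$ are rational in the twists, so it continues to all non-resonant twists. The last
statement is clear from \eqref{X} and \eqref{Y}.
\end{proof}

The matrix $Y(0)$ can be written as a finite sum. Let
$\delta_{k,d}=\sum_{k'\le k}(r_{k',d}-i_{k',d})$, so that $m_{k,d}=m_{M,d}+\delta_{k,d}$, and use
$(p^{i+1})_m/(p)_m=(p^{m+1})_i/(p)_i$. We may sum over all $\bm m_M\in\Z_+^n$. Indeed, if $k$
is the first index with $m_{k,d}<0$, then $m_{k,d}+i_{k,d}\ge0$ and the factor
$(p^{m_{k,d}+1})_{i_{k,d}}$ vanishes. Summing the geometric series we find
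\begin{equation}
Y(0)_{\bm i}^{\bm r}=\prod_k\nu_k(\bm i_k)\prod_{d=1}^n\sum_{s=0}^{l_d}
\frac{1}{1-p^{s-l_d}\omega_d/\omega_0}\;[u^s]\prod_{k}
p^{\delta_{k,d}\sigma_d(\bm i_k)}\frac{(up^{\delta_{k,d}+1})_{i_{k,d}}}{(p)_{i_{k,d}}},
\label{Y0}
\end{equation}
where $[u^s]$ extracts the coefficient of $u^s$.

It remains to check that the $n+1$ solutions are independent. We first show that
\begin{equation}
\bT_{n+1}(z)=\omega_0\cdots\omega_n\prod_k(1-a_kz)(pb_kz)_n. \label{qdet}
\end{equation}
By the Manin property this determinant is multiplicative over the sites. At one site it is a
diagonal operator and a polynomial of degree $n+1$ in $y$. From \eqref{L},
\[
L_{ed}(1)=\mathsf a^+_e\mathsf a^-_d,\qquad L_{ed}(p^{-1})=p^{-1}\mathsf a^-_d\mathsf a^+_e,
\]
where $\mathsf a_e^+v_{\bm i}=v_{\bm i+\epsilon_e}$ and
$\mathsf a^-_dv_{\bm i}=p^{i_{>d}}(p^{i_d}-1)v_{\bm i-\epsilon_d}$. So
$L_{e'd'}(p^{-1})L_{ed}(1)$ is symmetric in $e,e'$, and the determinant vanishes at
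$y=p^{-1},\dots,p^{-n}$. Since $L$ is triangular at $y=0$ and $y=\infty$, the constant term is
$\prod_dp^{i_{\ge d}}$ and the leading term is $\prod_d(-p^dy)p^{i_{>d}}$. The remaining factor
is therefore $1-p^{-I}y$, which proves \eqref{qdet}.

By \eqref{TQ}, the determinant $\mathcal W(z)=\det\big(\omega_c^{-r}\mathbf Q_c(p^rz)\big)_{r,c=0}^n$
satisfies $\omega_0\cdots\omega_n\mathcal W(z)=\bT_{n+1}(z)\mathcal W(pz)$. This yields the
Wronskian relation
\begin{equation}
\mathcal W(z)=\prod_{c<d}(\omega_d^{-1}-\omega_c^{-1})\;
\prod_{k=1}^M\Big((a_kz)_\infty\prod_{r=1}^n(p^rb_kz)_\infty\Big). \label{Wr}
\end{equation}
Thus for non-resonant twists Theorem~\ref{th1} gives a fundamental system of solutions. The
other $Q$-operators of the nested Bethe ansatz are, as usual, minors of this matrix.

\section{Integral $Q$-operators in the six-vertex model}

Let $n=1$. We write $i=i_1$, $l=l_1$ and identify $v_{\bm i}$ with $x^i$, so that
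$Nx^i=ix^i$. The $L$-operator of \cite{Man14b} is
\[
\mathcal L(\lambda)=\begin{pmatrix}\phi^{-1}[\lambda\zeta q^{-N}]&\phi^{-1}x\,[\zeta^2q^{-N}]\\
\phi\,x^{-1}[q^N]&\phi\,[\lambda\zeta^{-1}q^N]\end{pmatrix},\qquad
\zeta=q^{I/2},\quad [u]=u-u^{-1},
\]
where $\phi$ is the horizontal field. Comparing the four entries with \eqref{L} we see that
\[
\mathcal L(\lambda)=\frac{\lambda}{\phi\zeta^3}\,\diag(1,\phi^2\lambda\zeta)\;
L(\zeta^2\lambda^{-2})^{\mathrm t}\;\diag(1,\zeta/\lambda)\;q^{-N},
\]
with transposition in the auxiliary space.

Consider the inhomogeneous transfer matrix
$\bT(\lambda)=\operatorname{Tr}\mathcal L_M(\lambda_M)\cdots\mathcal L_1(\lambda_1)$ with
$\lambda_k=\lambda/\theta_k$ and spins $I_k/2$. Conjugation by the diagonal operator
$\prod_k(\phi^{2k}\theta_k\zeta_k\prod_{j<k}\zeta_j^2)^{N_k}$ moves all diagonal matrices to the
last bond. In the rescaled basis, which we use from now on,
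\begin{gather*}
\bT(\lambda)=q^{-l}\prod_k\frac{\lambda_k}{\phi\zeta_k^3}\;\bT_1(z),\qquad z=\lambda^{-2},\\
a_k=\theta_k^2\zeta_k^{-2},\qquad b_k=\theta_k^2\zeta_k^2,\qquad
\kappa_0=1,\qquad\kappa_1=\phi^{2M}q^{J},\qquad J=\sum_kI_k .
\end{gather*}
We put $t=\omega_1/\omega_0=\phi^{2M}q^{2l-J}$ and define
\begin{align}
\bA_+(\lambda)&=(1-t)\,\lambda^{l}\prod_k(a_kz)_\infty\;Y(0)\,X(z),\label{Ap}\\
\bA_-(\lambda)&=(1-t)\,\lambda^{J-l}\prod_k(pb_kz)_\infty^{-1}\;Y(pz)\,X(0).\label{Am}
\end{align}
The matrix elements of $X$ and $Y$ are now single sums.

\begin{theorem}\label{th3}
Let $t\notin p^{\Z}$, and let the spins and inhomogeneities be arbitrary. Sites with
$I_k\in\Z_+$ are restricted to their finite-dimensional subspaces. The operators
$\bA_\pm(\lambda)$ and $\bT(\lambda)$ form a commuting family, and
\begin{gather}
\bT(\lambda)\bA_\pm(\lambda)=\phi^{\pm M}\prod_k[\lambda_k/\zeta_k]\,\bA_\pm(q\lambda)
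+\phi^{\mp M}\prod_k[\lambda_k\zeta_k]\,\bA_\pm(q^{-1}\lambda),\label{TA}\\
\phi^M\bA_+(q\lambda)\bA_-(\lambda)-\phi^{-M}\bA_-(q\lambda)\bA_+(\lambda)
=(\phi^Mq^l-\phi^{-M}q^{J-l})\,\lambda^J\prod_k\frac{(a_kz)_\infty}{(b_kz)_\infty}.\label{WA}
\end{gather}
The matrix $\bA_0=(1-t)Y(0)=X(0)^{-1}$, defined for generic spins, is given by \eqref{Y0} and
does not depend on the $\theta_k$.
\end{theorem}

\begin{proof}
Write $\bA_+=\lambda^lP_+(z)$ and $\bA_-=\lambda^{J-l}P_-(z)$. By \eqref{three},
\[
P_+(z)=\overline{\mathbf Q}(z)\prod_k(a_kz)_\infty,\qquad
P_-(z)=\mathbf Q_0(pz)\Big/\prod_k(pb_kz)_\infty .
\]
This gives the commutativity. Substituting \eqref{qdet} into \eqref{TQbar} we get
\[
\bT_1(z)P_+(z)=\omega_1\prod_k(1-b_kz)\,P_+(z/p)+\omega_0\prod_k(1-a_kz)\,P_+(pz).
\]
Similarly, \eqref{TQ} gives the same equation for $P_-$ with $\omega_0$ and $\omega_1$
interchanged. These two equations are \eqref{TA}. The series
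$\mathbf Q_1(pz)/\prod_k(pb_kz)_\infty$ satisfies the same equation as $P_+$ and has the same
constant term, so it equals $P_+$. Now \eqref{WA} is \eqref{Wr} with $n=1$. For $I_k\in\Z_+$ the
columns of $X$ with $j_k\le I_k$ are regular and the rows of $Y$ with $i_k>I_k$ vanish, so all
the formulas restrict by continuity. In the products the intermediate index still runs over the
whole sector.
\end{proof}

In the homogeneous case the operators of \cite{Man14a,Man14b}, where they were defined, solve
\eqref{TA} with the same behaviour at $\lambda=\infty$. By uniqueness they coincide with
\eqref{Ap} and \eqref{Am} up to constant factors.

We turn to the integral forms. Put $s_k=a_k/b_k=p^{-I_k}$. From \eqref{g},
\[
(az)_\infty\,g(m,j;bz)=(az)^m\qb jm\frac{(1/bz)_m\,(az)_{j-m}}{(s)_j}.
\]
Up to a rescaling of the variables, this is the local action of $\mathbf Q_f$ found in Section 4
of \cite{Man14b}. So $X(z)$ is given by the Askey--Roy integral of that paper, taken with
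site-dependent parameters. Thus \eqref{Ap} proves \eqref{old} for inhomogeneous chains, with the
matrix $\bA_0$ suggested by the small lattice calculations.

The second operator needs a different measure. For a circle of radius $\rho_k$ define
\[
\int\! Du_k\;h(u_k,\bar u_k)=(p)_\infty\sum_{\alpha=0}^\infty\frac{(a_kz/p)_\alpha}{(p)_\alpha}\,
p^\alpha\oint_{|u_k|=\rho_k}\frac{du_k}{2\pi i\,u_k}\;h(u_k,p^\alpha/u_k).
\]
Assume that $|\phi^{2M}q^{-J}|<1$. Then we can choose radii with $\rho_k>|x_k|$ and
$\rho_k>|s_k|\rho_{k+1}$, where $\rho_{M+1}=|\kappa_1|\rho_1$. We claim that for every
polynomial $\psi$
\begin{equation}
[Y(z)\psi](x_1,\dots,x_M)=\int\! Du_1\cdots Du_M\;\psi(u_1,\dots,u_M)\prod_{k=1}^M
\frac{(s_kx_k\bar u_k)_\infty}{(x_k\bar u_k)_\infty}\,
\frac{(a_kz\,u_{k+1}\bar u_k)_\infty}{(s_ku_{k+1}\bar u_k)_\infty}, \label{int}
\end{equation}
where $u_{M+1}=\kappa_1u_1$.

To prove this, write \eqref{f} as
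\[
f(m,i;bz)=\frac{(s)_i}{(p)_i}\cdot\frac{(bz)_m\,s^m}{(p)_m}\cdot(p)_{m+i}\,(azp^{m+i})_\infty .
\]
By the $q$-binomial theorem, the first two factors are the coefficients of $(x_k\bar u_k)^{i}$ and
$(u_{k+1}\bar u_k)^{m}$ in the two ratios in \eqref{int}. These expansions converge absolutely
and uniformly on the contours. By the same theorem the sum over $\alpha$ produces the third
factor,
\[
(p)_\infty\sum_{\alpha\ge0}\frac{(az/p)_\alpha}{(p)_\alpha}\,p^{\alpha(m+i+1)}
=(p)_{m+i}\,(azp^{m+i})_\infty .
\]
For $\psi=\prod_ku_k^{r_k}$ the contour integrals impose $m_{k-1}+r_k=m_k+i_k$, and we recover
\eqref{Y}.

Formulas \eqref{Am} and \eqref{int} give the integral form of $\bA_-(\lambda)$ at complex spin.
Its kernel contains only two-spin interactions and is a $q$-analogue of the second XXX kernel of
\cite{DM06}.

Finally, the resonant fields follow by the Frobenius method. Let $t=p^{-m-\varepsilon}$ with
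$m\in\Z_+$ and $\varepsilon\to0$; the case $t\to p^m$ is the same with $\mathbf Q_0$ and
$\mathbf Q_1$ interchanged. The functions $\mathbf Q_0(z)$ and $z^{m+\varepsilon}\mathbf Q_1(z)$
solve the same equation. By the recursion of Section 2, $\mathbf Q_1$ is regular at
$\varepsilon=0$ and $\mathbf Q_0$ has at most a simple pole. Let $C$ be the coefficient of $z^m$ in
$\mathbf Q_0$ and put
\[
\Phi(z)=\mathbf Q_0(z)-z^{m+\varepsilon}\mathbf Q_1(z)\,C .
\]
For $m\ge1$ the residue of $\mathbf Q_0$ is a power series solution starting at order $z^m$, so it
equals $z^m\mathbf Q_1\operatorname{Res}C$. Hence $\Phi$ has a limit, which is a solution tending
to $1$ as $z\to0$. For $m=0$ we have $\Phi=0$ at $\varepsilon=0$, and $\Phi/\varepsilon$ tends to a
solution of the form $-\log z+o(1)$. Together with $z^m\mathbf Q_1$ this gives two independent
commuting solutions for every value of the field.

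\section{Conclusion}

We have obtained explicit formulas for all $n+1$ solutions of the Baxter equation of the
$U_q(\widehat{sl(n+1)})$ chain with symmetric tensor representations of arbitrary complex weights
and arbitrary inhomogeneities. They follow from the two local identities of Lemma~\ref{lem1}. For
the six-vertex model both $Q$-operators are built from the same two integral operators $X$ and
$Y$, and the formulas cover all spins, inhomogeneities and fields.

Several cases are not covered. We assumed $|q|<1$, and roots of unity need a separate treatment.
For $n\ge2$ we have not considered general Verma modules, which depend on $n$ complex labels, and we
have not written out integral kernels or the logarithmic solutions at resonant twists. It would also
be interesting to find an elliptic version of \eqref{conj} and \eqref{YX}.

\end{document}
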